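\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\one}{\mathbf 1}
\newcommand{\half}{\tfrac12}

\begin{document}
\title[Ext branching and partition relevance]{Ext branching laws and partition relevant pairs for $p$-adic $\mathrm{GL}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gan, Gross and Prasad asked when two representations of Arthur type, of $\GL_{n+1}(F)$ and $\GL_n(F)$, have a non-zero Ext group over $\GL_n(F)$. We introduce a system of inequalities on the two Arthur parameters, indexed by set partitions. We prove that it is always sufficient, and that it is necessary outside an explicit class of exceptional pairs. This answers the question, for instance, when one representation is tempered, unramified or a Speh representation and the other is any representation of Arthur type. We also give an exceptional pair which violates the inequalities and has a non-zero Ext group.
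\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a non-Archimedean local field and let $G_n=\GL_n(F)$. An irreducible representation $\pi$ of $G_{n+1}$ is rarely semisimple on $G_n$, and so its branching law consists of all the groups $\Ext^i_{G_n}(\pi,\pi')$. The case $i=0$ is governed by the generalized GGP relevant pairs of Chan \cite{Ch22a, Ch22b}. For the higher groups, Gan, Gross and Prasad \cite[Remark 5.8]{GGP20} asked for the exact condition under which $\Ext^*_{G_n}(\pi,\pi')\neq0$, when $\pi$ and $\pi'$ are of Arthur type. That question is the subject of this article.

Section \ref{ss relevance} defines our condition and Section \ref{ss main} states the results. Earlier work is discussed in Section \ref{ss earlier}.

\subsection{Partition relevant pairs} \label{ss relevance}

An Arthur parameter is a finite sum $\psi$ of {\it summands} $\rho\otimes V_a\otimes V_b$. Here $\rho$ is a unitary cuspidal representation, $V_a$ is the $a$-dimensional representation of the Deligne $\mathrm{SL}_2$, and $V_b$ is the $b$-dimensional one of the Arthur $\mathrm{SL}_2$. The representation $\pi_\psi$ is the product of the Speh representations $u_\rho(a,b)$. Thus $u_\rho(a,1)$ is square-integrable and $u_1(1,b)$ is the trivial representation of $G_b$. Let $\psi(\rho)$ be the list of summands with a given $\rho$.

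An {\it interval} is a set $[k,l]=\{k,k+1,\ldots,l\}\subset\half\mathbb Z$. To a summand we attach
\[ A=\tfrac{a+b}2-1,\qquad B=\tfrac{a-b}2,\qquad K=\big[\,|B+\half|,\ A+\half\,\big],\qquad I=\big[\,|B+\half|+\half,\ A\,\big]. \]
So $I$ consists of the midpoints of $K$, and it is empty if $b=1$. The summand is {\it positive} if $a\geq b$ and {\it negative} if $a<b$.

\begin{definition}
Let $\psi_1,\psi_2$ be Arthur parameters. We say that $\mathrm P(\psi_1,\psi_2)$ holds if, for every $\rho$, every finite set $W\subset\half\mathbb Z$ and every partition $\mathcal P$ of $W$,
\begin{multline} \label{eqn main}
 \sum_{i\in\psi_1(\rho)}\#\{S\in\mathcal P: S\subset I_i\}\ \leq\ \sum_{j\in\psi_2(\rho)}\#\{S\in\mathcal P:S\cap K_j\neq\emptyset\}\\
 -\#\{j\in\psi_2(\rho) \text{ negative}: K_j\subset W\}.
\end{multline}
A pair $(\psi,\psi')$ is {\it partition relevant} if $\mathrm P(\psi,\psi')$ and $\mathrm P(\psi',\psi)$ both hold.
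\end{definition}

By Proposition \ref{prop linear}, each of the two conditions can be tested by computing the generic rank of one matrix.

\begin{definition}
The ordered pair $(\psi_1,\psi_2)$ is {\it exceptional} if there are $\rho$ and an interval $[k,l]$ such that both of the following hold.
\begin{itemize}
\item[(E1)] $\psi_2(\rho)$ has a positive summand with $K\subset[k+1,l-1]$ and a negative summand with $K\supset[k,l]$.
\item[(E2)] $\psi_1(\rho)$ has a summand with $I\supset[k,l]$, a negative summand with $I\cap[k,l]\neq\emptyset$, and a positive summand with $A-k\in\mathbb Z_{\geq0}$.
\end{itemize}
\end{definition}

\subsection{Main results} \label{ss main}

Let $\psi$ and $\psi'$ be Arthur parameters for $G_{n+1}$ and $G_n$.

\begin{theorem} \label{thm suff}
If $(\psi,\psi')$ is partition relevant, then $\Ext^*_{G_n}(\pi_\psi,\pi_{\psi'})\neq0$.
\end{theorem}

\begin{theorem} \label{thm nec}
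Suppose $\Ext^*_{G_n}(\pi_\psi,\pi_{\psi'})\neq0$. Let $(\psi_1,\psi_2)$ be $(\psi,\psi')$ or $(\psi',\psi)$. Then \eqref{eqn main} holds whenever all parts of $\mathcal P$ are intervals. If $(\psi_1,\psi_2)$ is not exceptional, then \eqref{eqn main} holds for all $\mathcal P$.
\end{theorem}

\begin{corollary} \label{cor main}
If neither $(\psi,\psi')$ nor $(\psi',\psi)$ is exceptional, then
\[ \Ext^*_{G_n}(\pi_\psi,\pi_{\psi'})\neq0\quad\Longleftrightarrow\quad(\psi,\psi')\text{ is partition relevant}. \]
This applies in each of the following cases. In {\rm(1)} and {\rm(2)} the other parameter is arbitrary.
\begin{enumerate}
\item In one of the parameters, summands with the same $\rho$ have the same sign.
\item In one of the parameters, every summand has $a=1$ or $b=1$.
\item Both representations are Speh representations built from tempered representations, i.e.\ $b$ is constant in each parameter.
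\end{enumerate}
\end{corollary}

To check the three cases, note that (E1) and (E2) each require both signs, and that $[k,l]$ has at least three elements. In case (3), a positive summand has $|K|=b$ and a negative one has $|K|\leq b$, so (E1) fails.

The hypothesis of Corollary \ref{cor main} cannot be removed. Write $u(a,b)=u_1(a,b)$.

\begin{theorem} \label{thm example}
Let $\sigma$ be a unitary cuspidal representation of $G_6$, and let
\[ \pi=u(2,5)\times u(2,5)\times u(4,1)\times\sigma,\qquad \pi'=u(4,4)\times u(4,2)\times u(1,5). \]
Their parameters are not partition relevant, but $\Ext^*_{G_{29}}(\pi,\pi')\neq0$.
\end{theorem}

We do not obtain a complete criterion for exceptional pairs. The undecided pairs are those which satisfy every inequality required by Theorem \ref{thm nec} without being partition relevant.

\subsection{Relation to earlier work} \label{ss earlier}

Ext branching laws were proposed by Prasad \cite{Pr18}. He computed the Euler--Poincar\'e pairing, which vanishes unless both representations are generic. The higher Ext groups vanish for generic pairs by Chan--Savin \cite{CS21}, and for standard modules by Chan \cite{Ch23}. For Arthur type, the law for Hom is due to Gurevich \cite{Gu22} in one direction and to Chan \cite{Ch22} in full; see \cite{Pa25} for unitary representations.

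Qadri \cite{Qa24} answered the question of Gan--Gross--Prasad when {\it both} parameters are as in Corollary \ref{cor main}(2). His condition, strong Ext relevance, matches the summands in pairs. Chan--Qadri \cite{CQ26} proved that it is always sufficient, and Qadri had observed that it is not always necessary. Ext groups between certain Arthur type modules over a single Hecke algebra are computed in \cite{CZ26}.

\subsection{Key ideas in the proof of Theorem \ref{thm nec}}

As in \cite{Ch22a}, we compare an operation on the left with an operation on the right. A Bernstein--Zelevinsky layer gives a word of cuspidal representations to the right of a product of ladder representations. We move its letters to the left one by one. A letter either passes through or is absorbed by lengthening a segment. Counting absorptions gives the inequalities for intervals.

For other partitions we keep the cone of the intertwining operator as a complex and expand it in two ways. This cone is modelled on the exact sequence of Kang--Kashiwara \cite{KK12}. It requires all the intertwining operators involved to point in the same direction, and this is where the signs enter.

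\subsection{Key ideas in the proof of Theorem \ref{thm suff}}

We show that restriction can be graded over quiver Hecke algebras. (Quantum groups were applied to the Hom problem in \cite{Gu22}.) The graded Euler characteristic is an exponential sum over a finite field $\mathbb F_Q$. For Arthur type it splits into two mirror halves, and its leading term at $Q=1$ is a sum of squares up to sign, much as in reflection positivity. One of the halves is non-zero by a theorem of Brakensiek--Gopi--Makam \cite{BGM23} from coding theory, whose hypothesis is exactly \eqref{eqn main}.

\subsection{Organization}

Section \ref{s prelim} collects standard facts. Sections \ref{s commute} and \ref{s nec} prove Theorem \ref{thm nec}. Section \ref{s linear} translates \eqref{eqn main} into linear algebra. Section \ref{s graded} constructs the graded Euler characteristic, and Section \ref{s suff} proves Theorem \ref{thm suff}. Section \ref{s example} proves Theorem \ref{thm example}.

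\section{Preliminaries} \label{s prelim}

\subsection{Words}

Representations are smooth and complex, $\nu=|\det|$, and $\times$ is normalized parabolic induction. For a multisegment $\mathfrak m$, let $\lambda(\mathfrak m)$ be the standard module, $L(\mathfrak m)$ its Langlands quotient, and $Z(\mathfrak m)$ the irreducible representation in Zelevinsky's classification \cite{Ze80}. A {\it ladder} is a multisegment whose beginnings and ends both increase strictly. We write $\one(\cdot)$ for the indicator of a condition.

A {\it word} of a representation of finite length is a sequence of cuspidal representations whose tensor product is a subquotient of one of its Jacquet modules. A word also denotes the product of its letters. The words of a product are the shuffles of the words of the factors. Suppose $\Ext^*(Y,X_1\times\cdots\times X_r)\neq0$, where each $X_i$ has a single cuspidal support. By Frobenius reciprocity, $Y$ has a word which lists these supports one after another.

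We usually fix a {\it line} $\{\rho_k=\nu^k\rho\}$, where $\rho$ is unitary and $k$ runs over $\mathbb Z$ or over $\half+\mathbb Z$. A word is {\it decreasing} (resp.\ {\it increasing}) if the indices of its letters on the line weakly decrease (resp.\ increase). Let $m_k(X)$ be the multiplicity of $\rho_k$ minus that of $\rho_{k+1}$ in the cuspidal support of $X$. For a multisegment with all beginnings $\leq k$, this is the number of segments ending at $k$.

\subsection{Speh representations} \label{ss speh}

The following facts are special cases of \cite{KL12, LM14}. Consider the boxes $(s,r)$ with $0\leq s<b$ and $0\leq r<a$, with the product order. The box $(s,r)$ lies in row $s$ and has content $B+\half+s-r$. The words of $\nu^{1/2}u_\rho(a,b)$ are the sequences of contents of the linear extensions of this order. Hence:
\begin{itemize}
\item[(W1)] Every word starts with the content $B+\half$. This is $\min K$ for a positive summand and is $\leq0$ for a negative one. A decreasing initial part of a word is an initial part of row $0$.
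\item[(W2)] A decreasing final part of a word has contents $[\half-B,t]$, for some $t\in[-\half-B,A+\half]$. For a negative summand this is $[\min K+1,t]$ with $t\in K$.
\item[(W3)] Let $k>0$. Then $m_k=\one(k\in K)$ for a positive summand, and $m_k=\one(k\in K,\,k\neq\min K)$ for a negative one. For a positive summand, the largest contents of the rows form $K$, and every row reaches down to a content $\leq\half$.
\end{itemize}

A non-zero left Bernstein--Zelevinsky derivative of $u_\rho(a,b)$ is irreducible, and it is obtained by deleting an initial part of row $0$. It is $L(\mathfrak m)$ for a positive summand and $Z(\mathfrak m)$ for a negative one, where $\mathfrak m$ is a ladder with all beginnings $\leq\half$. In the negative case the set of ends is $I$. In the positive case it is $I$ together with at most one further end, which is $\leq B$.

\subsection{Bernstein--Zelevinsky layers}

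Let $\Gamma_i$ be the Gelfand--Graev representation of $G_i$. The restriction of $\pi$ to $G_n$ has a functorial filtration with layers $\nu^{1/2}\pi^{(i)}\times\Gamma_{i-1}$, the layer $i=n+1$ being at the bottom \cite{BZ77}. By \cite[Lemma 2.4]{CS21}, the Ext groups from the $i$-th layer to $\pi'$ are
\begin{equation} \label{eqn layer}
 \Ext^*(\nu^{1/2}\pi^{(i)},{}^{(i-1)}\pi').
\end{equation}
By \cite[Proposition 4.1]{Ch22}, for a cuspidal representation $\sigma$ of $G_2$ on a line unrelated to $\pi$ and $\pi'$,
\begin{equation} \label{eqn transfer}
 \Ext^*_{G_n}(\pi,\pi')\cong\Ext^*_{G_{n+1}}(\sigma\times\pi'^\vee,\pi^\vee).
\end{equation}

\section{Commuting a cuspidal representation with ladders} \label{s commute}

\subsection{The cone of the intertwining operator}

Let $J_c(C)$ be the direct summand of the Jacquet module of $C$ whose first factor has cuspidal support $\rho_c$. By the geometric lemma, $\rho_c\boxtimes C$ is a submodule of $J_c(C\times\rho_c)$, and the quotient is induced from $J_c(C)\boxtimes \rho_c$. So there are natural maps
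\[ C\times\rho_c\longrightarrow\mathrm{Ind}\,J_c(C\times\rho_c)\longleftarrow\rho_c\times C. \]
Let $F_cC$ be the cone of their sum. This defines a triangulated functor on bounded complexes. If $J_cC$ is acyclic, the second map is a quasi-isomorphism, and we get a triangle
\begin{equation} \label{eqn triangle}
 C\times\rho_c\longrightarrow\rho_c\times C\longrightarrow F_cC\longrightarrow.
\end{equation}
The first arrow is an isomorphism on $J_c$. For a representation $C$, this property determines it up to an automorphism of the target. There is a mirror construction using the last factor of the Jacquet module, with an arrow $\rho_c\times C\to C\times\rho_c$.

\subsection{Raising}

Let $u=Z(\mathfrak m)$ or $u=L(\mathfrak m)$, where $\mathfrak m$ is a ladder with all beginnings $<c$ and with set of ends $E$. We say that $u$ is of {\it kind} $Z$ or $L$ accordingly. If $c-1\in E$ and $c\notin E$, replacing the end $c-1$ by $c$ gives a ladder representation $u^+$ of the same kind. We call this {\it raising $u$ at $c$}.

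\begin{lemma} \label{lem ladder}
There is a map $u\times\rho_c\to\rho_c\times u$ for kind $Z$, and $\rho_c\times u\to u\times\rho_c$ for kind $L$, with the following property. If $u$ cannot be raised at $c$, it is an isomorphism. Otherwise all composition factors of its kernel and cokernel are $u^+$.
\end{lemma}

\begin{proof}
Let $u=Z(\mathfrak m)$. Then $J_cu=0$, and we take the map in \eqref{eqn triangle}. Let $v=Z(\mathfrak n)$ be a factor of the kernel or cokernel, so that $J_cv=0$. We use the rule of Jantzen and M\'inguez \cite{Ja07, Mi09} in two cases.
\begin{itemize}
\item If no segment of $\mathfrak n$ begins at $c+1$, the largest number of letters $\rho_c$ at the start of a word of $v$ is the number of segments beginning at $c$.
\item If no segment ends at $c-1$, the largest number of letters $\rho_c$ at the end of a word is the number of segments ending at $c$.
\end{itemize}

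The multisegment $\mathfrak n$ comes from $\mathfrak m+[c,c]$ by intersection-union operations, so it has no beginning $>c$. By the first case it has no beginning at $c$ either. Computing $m_{c-1}(v)$ and $m_c(v)$ now shows that $c-1\in E$, that $\mathfrak n$ has no end at $c-1$, and that it has $1+\one(c\in E)$ ends at $c$.

Since $c-1\in E$, no word of $u$ ends in $\rho_c$ \cite{KL12}. Hence exactly one factor of $u\times\rho_c$ has a word ending in $\rho_c$, and none has a word ending in $\rho_c\rho_c$. By the second case, $c\notin E$ and $v$ is that factor. The factor is $u^+$, because $u^+$ embeds in $u\times\rho_c$.

For kind $L$, use the mirror map and apply the Zelevinsky involution to the composition factors.
\end{proof}

If $u$ has no end at $c-1$ or $c$, both maps are defined and both are isomorphisms. To raise a product of ladder representations means to raise one of its factors.

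\section{Necessity of the inequalities} \label{s nec}

Fix a line and let $Y=\nu^{1/2}\pi_\psi$. In this section $j$ runs over the summands of $\psi$ which contribute to $Y$ on that line.

\subsection{Counting letters}

\begin{lemma} \label{lem word}
Let $X$ have finite length. If $\Ext^*(Y^{(i)},X)\neq0$, then $\Ext^*(Y,X\times\mathbf b)\neq0$ for some decreasing word $\mathbf b$.
\end{lemma}

\begin{proof}
Let $X$ be a representation of $G_m$, and let $Y_N$ be the Jacquet module for $G_m\times G_i$. Then $T_d=H_d(G_m,Y_N\otimes X^\vee)$ is a representation of $G_i$ of finite length. Its formation commutes with the Whittaker functor and the Jacquet functors of $G_i$. So some $T_d$ has a generic factor, and hence a decreasing word $\mathbf b$. For the least $d$ such that $\mathbf b$ is a word of $T_d$, Frobenius reciprocity gives $\Ext^d(Y,X\times\mathbf b)\neq0$.
\end{proof}

Suppose now that $\Ext^*(Y,X\times\mathbf b)\neq0$, where $\mathbf b$ is decreasing and $X$ has a single cuspidal support. Put $m_k=m_k(X)$, and let $n_k$ be the multiplicity of $\rho_k$ in $\mathbf b$. Then $m_k=m_k(Y)-n_k+n_{k+1}$. By (W2), the summand $j$ contributes the contents $[\half-B_j,t_j]$ to $\mathbf b$, for some $t_j$. With (W3) we find
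\begin{equation} \label{eqn weights}
 m_k=\#\{j:k\in K_j\}-\#\{j:t_j=k\}\quad(k>0),\qquad t_j\in K_j\text{ for negative }j.
\end{equation}
For $0<k<l$ we have $m_l+n_{k+1}-n_{l+1}=m_l(Y)+n_{k+1}-n_l$. Evaluating the right side one summand at a time gives
\begin{equation} \label{eqn weights2}
 m_l+n_{k+1}-n_{l+1}\geq\#\{j\text{ negative}:k,l\in K_j\}+\#\{j\text{ positive}:l\in K_j\}.
\end{equation}

\subsection{The inequality for one part}

\begin{proposition} \label{prop part}
Let $S$ be a finite set of positive indices, with minimum $p$ and maximum $p'$. Let $X=u_1\times\cdots\times u_r$. Suppose each $u_i$ is either irreducible and supported off the line, or a ladder representation of kind $Z$ or $L$ with all beginnings $\leq p$ and set of ends $E_i$. Suppose that any two consecutive elements $k<l$ of $S$ satisfy one of the following:
\begin{enumerate}
\item[(a)] no positive $j$ has $K_j\subset[k+1,l-1]$;
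\item[(b)] all $u_i$ having an end in $[k,l]$ are of the same kind.
\end{enumerate}
If $\Ext^*(Y^{(d)},X)\neq0$ for some $d$, then
\begin{equation} \label{eqn part}
 \sum_j\max(0,|K_j\cap S|-1)\ \leq\ \sum_{k\in S}m_k(X)-\#\{i:[p,p']\subset E_i\}.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1: Move the letters.}
A {\it state} is a triple $(\mathbf a,X',\mathbf b')$ with
\[ \Ext^*(Y,\mathbf a\times X'\times\mathbf b')\neq0. \]
Start from the state $(\emptyset,X,\mathbf b)$ of Lemma \ref{lem word}, with the letters off the line placed last. Suppose $\mathbf b'$ begins with $\rho_c$, where $c>p$. Move this letter past the factors of $X'$, using Lemma \ref{lem ladder} and long exact sequences. We obtain a state in which the letter has left $\mathbf b'$, and either it has been appended to $\mathbf a$, or $X'$ has been raised at $c$. In the second case the letter is {\it absorbed}.

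Continue until no letter $\rho_c$ with $c>p$ remains on the right. The word $\mathbf a$ is always decreasing. Let $n'_c$ be the number of absorbed letters $\rho_c$. We shall make the choices so that, for consecutive $k<l$ in $S$,
\begin{equation} \label{eqn gap}
 m_l+n'_{k+1}-n'_{l+1}\geq\#\{j:k,l\in K_j\}.
\end{equation}

\smallskip\noindent
{\bf Step 2: Deduce \eqref{eqn part} from \eqref{eqn gap}.}
The letters arrive in decreasing order, so each end moves at most once. Suppose $[p,p']\subset E_i$. If the end $p$ of $u_i$ moves, then its ends $p+1,\ldots,p'$ have moved before. Hence
\[ \#\{i:[p,p']\subset E_i\}\leq(m_p-n'_{p+1})+n'_{p'+1}. \]
So the right side of \eqref{eqn part} is at least the sum of the left sides of \eqref{eqn gap}. The right sides of \eqref{eqn gap} add up to the left side of \eqref{eqn part}, because each $K_j$ is an interval.

\smallskip\noindent
{\bf Step 3: Prove \eqref{eqn gap} in case (a).}
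The letter $\rho_c$ occurs $n_c-n'_c$ times in the final $\mathbf a$. By (W1),
\[ (n_{k+1}-n'_{k+1})-(n_{l+1}-n'_{l+1})\leq\#\{j\text{ positive}:k<\min K_j\leq l\}. \]
By (a), every $j$ counted on the right has $l\in K_j$. Subtracting from \eqref{eqn weights2} gives \eqref{eqn gap}, whatever choices were made.

\smallskip\noindent
{\bf Step 4: Prove \eqref{eqn gap} in case (b).}
Let $X'$ be the middle term once the letters with $c>l$ have been moved. Then $m_l(X')=m_l-n'_{l+1}$, and $X'$ still satisfies (b). Assume that the common kind is $Z$; for kind $L$ use the mirror construction.

Let $k<c\leq l$. Then $J_c$ kills $X'$ and every product obtained from it by raising in $[k+1,l]$. For such a product, the first arrow of \eqref{eqn triangle} is, up to an automorphism, the composite of the arrows for the factors. So its cone lies in the triangulated subcategory generated by the products raised at $c$.

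We may therefore move the letters with $k<c\leq l$ by means of \eqref{eqn triangle}, keeping the cones as complexes. This gives a state
\[ (\mathbf a,\ C,\ \mathbf b'),\qquad C=F_{c_s}\cdots F_{c_1}X',\quad l\geq c_1\geq\cdots\geq c_s>k. \]
All letters of $\mathbf a$ have index $>k$, and no letter of $\mathbf b'$ does. The complex $C$ lies in the triangulated subcategory generated by the products obtained from $X'$ by raising at $c_1,\ldots,c_s$ in turn. So one of these products can replace $C$ in the state. We continue Step 1 from it, with $c_1,\ldots,c_s$ as the absorbed letters.

By \eqref{eqn triangle}, $C$ also lies in the triangulated subcategory generated by the products $\mathbf u\times X'\times\mathbf v$. Here $\mathbf u$ is increasing, $\mathbf v$ is decreasing, and together they consist of $\rho_{c_1},\ldots,\rho_{c_s}$. Hence $Y$ has a word $\mathbf a\,\mathbf u\,\mathbf x\,\mathbf v\,\mathbf b'$, where $\mathbf x$ lists the support of $X'$. Write it as a shuffle of words of the summands.

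Let $\delta_j$ be the contribution of $j$ to $m_l(\mathbf x)$, plus the number of its boxes of content $k+1$ in $\mathbf v$. The left side of \eqref{eqn gap} is at least $\sum_j\delta_j$. So it suffices to show that $\delta_j\geq\one(k,l\in K_j)$.

Let $j$ be negative. By (W1) it has no box in $\mathbf{au}$. By (W2) its boxes in $\mathbf{vb}'$ have contents $[\min K_j+1,t]$, with $t\in K_j$. Its contribution to $m_l(\mathbf x)$ is then $\geq0$ by (W3). If $k,l\in K_j$, that contribution is $1$ unless $t=l$, and in that case the content $k+1$ occurs in $\mathbf v$.

Let $j$ be positive. We argue one row at a time. If the box of content $l$ of a row lies in $\mathbf v$, then so does its box of content $k+1$. A row contributes $-1$ to $m_l(\mathbf x)$ only in this situation. So every row contributes at least $0$ to $\delta_j$. If $k,l\in K_j$, then $j$ has no box in $\mathbf{au}$ by (W1), and the row with largest content $l$ contributes at least $1$.
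\end{proof}

\subsection{Proof of Theorem \ref{thm nec}}

By \eqref{eqn transfer} it is enough to treat $(\psi_1,\psi_2)=(\psi',\psi)$. Suppose $\mathcal P$ violates \eqref{eqn main}. The following operations preserve the violation.
\begin{itemize}
\item Delete from $W$ a part which lies in no $I_i$.
\item If $k<l$ are consecutive in a part $S$, and no negative $K_j$ contains both, delete the elements $\geq l$ of $S$.
\end{itemize}
Indeed, the left side does not decrease. If a negative $K_j$ ceases to lie in $W$, it meets one part fewer, so the right side does not increase.

Apply these operations as long as possible; they keep intervals as intervals. All elements of $W$ are then positive. The inequality is now a sum of two, one for each coset of $\mathbb Z$, so we may assume that $W$ lies in one coset. This fixes the line.

By \eqref{eqn layer} and the Leibniz rule, $\Ext^*(Y^{(d)},X)\neq0$ for some $d$ and some product $X$ of left derivatives of the Speh factors of $\pi_{\psi'}$. Give these the kinds in Section \ref{ss speh}.

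Let $k<l$ be consecutive in a part. By the reductions, $[k,l]$ lies in some $I_i$ and in some negative $K_j$. If (a) and (b) both fail, then (E1) and (E2) hold. Also (a) is automatic when $l=k+1$. So under either hypothesis of the theorem, Proposition \ref{prop part} applies to every part. Since $I_i\subset E_i$, summing over the parts gives
\[ \sum_j\big(|K_j\cap W|-\#\{S:S\cap K_j\neq\emptyset\}\big)\leq\sum_{k\in W}m_k-\sum_i\#\{S:S\subset I_i\}. \]
By \eqref{eqn weights},
\[ \sum_{k\in W}m_k\leq\sum_j|K_j\cap W|-\#\{j\text{ negative}:K_j\subset W\}. \]
Together these give \eqref{eqn main}, a contradiction. \qed

\section{A reformulation in linear algebra} \label{s linear}

We use the following theorem of Brakensiek--Gopi--Makam \cite{BGM23}, in the form given in \cite[Section 2.4]{AGGLZ25}. It is stated there for the forms $(1,X_j,\ldots,X_j^{r-1})$ over a rational function field of positive characteristic. That implies the version below, since a non-zero minor lifts to characteristic zero.

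\begin{theorem} \label{thm bgm}
Let $e_1,\ldots,e_N$ be non-empty subsets of a finite set $\Omega$. Suppose that for every partition $\mathcal Q$ of $\Omega$,
\[ \sum_j\big(\#\{S\in\mathcal Q:S\cap e_j\neq\emptyset\}-1\big)\geq r(|\mathcal Q|-1). \]
Let $\ell_1,\ldots,\ell_N$ be generic linear forms on $\mathbb Q^r$. If $f:\Omega\to\mathbb Q^r$ is such that each $\ell_j\circ f$ is constant on $e_j$, then $f$ is constant.
\end{theorem}

\begin{proposition} \label{prop linear}
The condition $\mathrm P(\psi_1,\psi_2)$ holds if and only if the following is true for every $\rho$ and for generic scalars $X_{ij}$, where $i\in\psi_1(\rho)$ and $j\in\psi_2(\rho)$.

Let $f_i$ be functions supported on $I_i$. Suppose that $\sum_iX_{ij}f_i$ is zero on $K_j$ for all positive $j$, and constant on $K_j$ for all negative $j$. Then all $f_i$ are zero.
\end{proposition}

\begin{proof}
Let $r=|\psi_1(\rho)|$. Let $\Omega$ be the union of all $I_i$ and $K_j$, with one more point $*$. Take the subsets $\Omega\setminus I_i$ for all $i$, $K_j$ for negative $j$, and $K_j\cup\{*\}$ for positive $j$. The inequality of Theorem \ref{thm bgm} for $\mathcal Q$ is then \eqref{eqn main} for the parts not containing $*$.

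The $r$ generic forms attached to the sets $\Omega\setminus I_i$ may be taken as coordinates on $\mathbb Q^r$. Apply Theorem \ref{thm bgm} to $f=(f_i)$ with $f(*)=0$.

Conversely, consider those $f_i$ which are supported on $W$ and constant on each part of $\mathcal P$. The left side of \eqref{eqn main} counts the unknowns and the right side counts the equations.
\end{proof}

\section{A graded Euler characteristic} \label{s graded}

\subsection{Quiver Hecke algebras}

After completion at a cuspidal support $\alpha$, the Hecke algebra of $G_n$ is Morita equivalent to the completion $\widehat R_\alpha$ of a quiver Hecke algebra of type A, with one tensor factor for each line. The equivalences are compatible with parabolic induction \cite{BK99, BK09, We20}.

The algebra $R_\alpha$ is graded, and it is finite and free over its centre. The centre is a ring of partially symmetric polynomials in the logarithmic coordinates of the unramified twists. There are $|\alpha|$ coordinates, each of degree $2$.

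Let $\alpha$ and $\alpha'$ be the supports of $\nu^{1/2}\pi$ and $\pi'$. Restriction to $G_n$ is exact, and after completion it is given by a module $\mathcal M$ over $\mathcal A=\widehat R_{\alpha'}\widehat\otimes\widehat R_\alpha^{\,\mathrm{op}}$. Thus
\[ \Ext^i_{G_n}(\pi,\pi')^*\cong\mathrm{Tor}_i^{\mathcal A}(\pi'^*\otimes\pi,\mathcal M). \]

The Bernstein--Zelevinsky layers split according to the support $\gamma\leq\alpha,\alpha'$ of the derivative. So $\mathcal M$ has a filtration with one layer $\mathcal B_\gamma$ for each $\gamma$, in an order which extends inclusion. The Whittaker functor is exact, and $\Gamma_i$ is projective and finitely generated in each block \cite{CS19}. Therefore
\[ \mathcal B_\gamma\cong\widehat R_{\alpha'}e'\,\widehat\otimes_{\widehat R_\gamma}\,e\widehat R_\alpha \]
for homogeneous idempotents $e,e'$. In particular $\mathcal B_\gamma$ is {\it gradable}, i.e.\ it is the completion of a graded module.

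Let $Z_\gamma$ be the completed tensor product of the centres of $R_\gamma$, $R_{\alpha-\gamma}$ and $R_{\alpha'-\gamma}$. It is a regular local ring of dimension $N-|\gamma|$, where $N=|\alpha|+|\alpha'|$. It acts on $\mathcal B_\gamma$ by endomorphisms, and $\mathcal B_\gamma$ is finite and free over it.

\subsection{Grading the restriction functor}

\begin{proposition} \label{prop gradable}
The module $\mathcal M$ is gradable, with $\mathcal B_0$ as a graded submodule.
\end{proposition}

\begin{proof}
{\bf Step 1: The generic locus.}
The spectrum of the centre of $\mathcal A$ parametrizes pairs of supports near $(\alpha,\alpha')$. The support $Y_\gamma$ of $\mathcal B_\gamma$ is the locus where the two have a common part near $\gamma$. Its normalization is $\mathrm{Spec}\,Z_\gamma$, and $Y_\gamma\cap Y_{\gamma'}=Y_{\max(\gamma,\gamma')}$.

Let $U$ be the open set where, within each support, no two members are equal or differ by $\nu$. It meets every $Y_\gamma$, and its complement is homogeneous. Over $U$ the induced representations are irreducible and generic, and $\mathcal A$ is Morita equivalent to its centre. By the generic branching law \cite{CS21}, $\mathcal M$ corresponds there to a line bundle.

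\'Etale locally on $U$, the coincidences between the two supports form a normal crossings divisor, and the layers are the structure sheaves of its closed strata. By descending induction, each step of the filtration is the ideal of the union of the later strata.

\smallskip\noindent
{\bf Step 2: Reorder the layers.}
Let $0\to\mathcal B_{\gamma'}\to\mathcal N\to\mathcal B_\gamma\to0$ be a subquotient of the filtration, with $\gamma,\gamma'$ incomparable. A retraction onto $\mathcal B_{\gamma'}$ is unique wherever it exists. It exists away from $Y_\gamma$. It also exists on $U$ by Step 1, because $Y_\gamma\cap Y_{\gamma'}$ consists of later strata.

The remaining set has codimension $\geq2$ in $Y_{\gamma'}$, and $\mathcal B_{\gamma'}$ is Cohen--Macaulay. So the retraction extends and the two layers can be exchanged. Hence there is a filtration $(\mathcal M_k)$ of $\mathcal M$ with $\mathcal M_k/\mathcal M_{k-1}=\bigoplus_{|\gamma|=k}\mathcal B_\gamma$.

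\smallskip\noindent
{\bf Step 3: Make the extension classes homogeneous.}
Suppose $\mathcal M_{k-1}$ is graded, and let $|\gamma|=k$. Let $\epsilon$ be the extension class in the graded $Z_\gamma$-module $\mathcal E=\Ext^1_{\mathcal A}(\mathcal B_\gamma,\mathcal M_{k-1})$.

The depth of $\mathcal M_{k-1}$ is at least $N-k+1$. For $0\neq z\in Z_\gamma$, the dimension of $\mathcal B_\gamma/z\mathcal B_\gamma$ is at most $N-k-1$. Ischebeck's lemma \cite[Theorem 17.1]{Ma86}, whose proof applies to module-finite algebras, gives $\Ext^1_{\mathcal A}(\mathcal B_\gamma/z\mathcal B_\gamma,\mathcal M_{k-1})=0$. Hence $\mathcal E$ is torsion-free.

At a point of $U\cap Y_\gamma$ which lies on no smaller stratum, $\epsilon$ is the class of $0\to\mathcal I\to\mathcal O\to\mathcal O/\mathcal I\to0$, where $\mathcal I$ is the ideal of a smooth subvariety. This class freely generates $\Ext^1(\mathcal O/\mathcal I,\mathcal I)$ over $\mathcal O/\mathcal I$. So $\mathcal E$ has rank one, and $\epsilon$ generates it outside a homogeneous closed set.

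The double dual of $\mathcal E$ is free on a homogeneous generator. The coefficient of $\epsilon$ has a homogeneous divisor, so it is a unit times a homogeneous element. The unit acts as an automorphism of $\mathcal B_\gamma$. We may thus assume that $\epsilon$ is homogeneous, and then $\mathcal M_k$ is gradable.
\end{proof}

For graded modules $\pi,\pi'$ of finite length, put
\[ \chi(\pi,\pi')=\sum_i(-1)^i\dim_q\Ext^i_{G_n}(\pi,\pi')^*\in\mathbb Z[q^{\pm1}],\qquad Q=q^{-2}. \]
We write $\doteq$ for equality up to a sign and a power of $q$.

\subsection{Hall algebras} \label{ss hall}

On a line, attach to $\mathfrak m$ a graded vector space $V$ with an endomorphism $x$ of degree $-1$, having one Jordan block for each segment. Call this module $M_{\mathfrak m}$. Let $P_{\mathfrak m,\mathfrak n}$ be the local intersection cohomology polynomial, at $M_{\mathfrak m}$, of the orbit closure of $M_{\mathfrak n}$. Standard and simple modules have graded lifts such that
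\[ [\lambda(\mathfrak m)]=\sum_{\mathfrak n}P_{\mathfrak m,\mathfrak n}(Q)\,[L(\mathfrak n)] \]
\cite{Lu90, VV11, Ka14}. For generic $L(\mathfrak n)$ we have $P_{\mathfrak m,\mathfrak n}=1$. So all $\lambda(\mathfrak m)$ with a given support have their Whittaker space in the same degree.

Write $[\pi]=\sum_{\mathfrak m}\mu_\pi(\mathfrak m)[\lambda(\mathfrak m)]$. When $Q$ is specialized to a prime power, we regard $\mu_\pi$ as a signed measure on the isomorphism classes of modules over $\mathbb F_Q$. We need three known facts, each up to a non-zero scalar.
\begin{itemize}
\item[(H1)] The measure of a product is the distribution of a uniformly random extension of modules distributed according to the factors \cite{Lu91, VV11}.
\item[(H2)] For a positive summand, $\mu_{u_\rho(a,b)}=\sum_w\sgn(w)\delta_{\mathfrak m_w}$. Here $\mathfrak m_w$ matches the beginnings $[-A,-|B|]$ with the ends $[|B|,A]$ by the permutation $w$. This is Kazhdan--Lusztig inversion \cite{Ze85}.
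\item[(H3)] The Fourier transform in $x$ takes the measure of $Z(\mathfrak m)$ to the measure defined like that of $L(\mathfrak m)$, but on the endomorphisms $y$ of degree $+1$ \cite{Lu91, EM97}. So for a negative summand the formula in (H2) holds in the variable $y$.
\end{itemize}

\begin{proposition} \label{prop euler}
Let $M(\half)$ denote $M$ with degrees raised by $\half$. For irreducible $\pi$ and $\pi'$,
\[ \chi(\pi,\pi')\doteq\sum_{\mathfrak m,\mathfrak m'}\mu_\pi(\mathfrak m)\,\mu_{\pi'}(\mathfrak m')\,Q^{\dim\Hom(M_{\mathfrak m}(\frac12),M_{\mathfrak m'})}. \]
\end{proposition}

\begin{proof}
The pairing $\chi$ is bilinear in the class of $\pi$ and the class of the graded dual of $\pi'$. That duality fixes the simple modules, and it takes $\lambda(\mathfrak m'^\vee)^\vee$ to $\lambda(\mathfrak m')$. So we must evaluate $\chi$ on $\lambda(\mathfrak m)$ and $\lambda(\mathfrak m'^\vee)^\vee$. By \cite[Theorem 1.1]{Ch23}, their Hom is one-dimensional and their higher Ext groups vanish. It remains to find the degree of the Hom.

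Twist every segment by its own unramified parameter. This gives a graded family $\Lambda$ over a power series ring $\mathcal S$. By the theorem just quoted, $\Lambda\otimes_{\mathcal A}\mathcal M$ is free of rank one over $\mathcal S$. So is $\Lambda\otimes_{\mathcal A}\mathcal B_0$, which is the tensor product of the two Whittaker spaces.

The Rankin--Selberg integral at $s=\half$ is an $\mathcal S$-linear map from $\Lambda\otimes_{\mathcal A}\mathcal M$ to the fraction field of $\mathcal S$. It sends $\Lambda\otimes_{\mathcal A}\mathcal B_0$ onto $\mathcal S$. After division by the product $L$ of the $L$-factors of the pairs of segments, it is holomorphic \cite[Section 4]{CPS17} and non-zero at the origin \cite[Section 9]{JPSS83}. Hence $\Lambda\otimes\mathcal B_0\to\Lambda\otimes\mathcal M$ is multiplication by $L^{-1}$, up to a unit.

The factor of $\mathrm{St}([c,d])\times\mathrm{St}([c',d'])^\vee$ has a pole at $\half$ exactly when $c+\half\leq c'\leq d+\half\leq d'$ on a common line, and the pole is simple. So $L^{-1}$ vanishes to order $h=\dim\Hom(M_{\mathfrak m}(\half),M_{\mathfrak m'})$. The generator therefore has degree $-2h$ relative to the Whittaker spaces.
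\end{proof}

\section{Sufficiency of the inequalities} \label{s suff}

We show that $\chi(\pi_\psi,\pi_{\psi'})\neq0$ for a partition relevant pair. The sum in Proposition \ref{prop euler} is a product over lines. So fix $\rho$, and consider the summands of one parameter with $A\in\mathbb Z$ together with those of the other with $A\notin\mathbb Z$.

Double all degrees. The two graded spaces become the even part $V$ and the odd part $V'$ of a space $\bigoplus_{d\in\mathbb Z}\mathcal W_d$ over $\mathbb F=\mathbb F_Q$. Fix a non-trivial additive character $\mathbf e$. Let $f(y)=\sum_x\mu(x)\mathbf e(\mathrm{tr}\,xy)$ and $f'$ be the Fourier transforms of the two measures. Up to a non-zero factor, the sum to be studied is
\begin{equation} \label{eqn t sum}
 \sum_t f(t^2|_V)\,f'(t^2|_{V'}),\qquad t=(t_d:\mathcal W_d\to\mathcal W_{d+1})_d.
\end{equation}
Indeed, summing over the $t_d$ of one parity forces the others to intertwine $x$ and $-x'$. The sum depends only on the averages of $f$ and $f'$ under graded automorphisms.

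By (H1), a product of representations corresponds to the product $f_1*f_2$ defined as follows. It vanishes unless $y$ is block upper triangular, and then it is $f_1(y_{11})f_2(y_{22})$.

\subsection{Cutting a representation into two halves}

We describe $f$; the same applies to $f'$. Let $\varepsilon\in\{0,1\}$ be the least non-negative degree of the space in question. Cut $y$ into $y_+=(y_d)_{d\geq\varepsilon}$, its mirror part $y_-$, and, if $\varepsilon=1$, the middle map $y_{-1}$. Call two functions of $y_+$ {\it equivalent} if they have the same average under $\prod_{d>\varepsilon}\GL(V_d)$.

Order the summands by decreasing $B$. A summand has $\min(a,b)$ ends, which form the interval $E=[|B|,A]$. Identify $V_{\pm\varepsilon}$ with $\mathbb F^m$, giving $\min(a,b)$ consecutive {\it positions} to each summand. For a position $s$, let $\phi_s=\mathbf e$ if its summand is positive, and let $\phi_s$ be the indicator function of $1\in\mathbb F$ otherwise. For a matrix indexed by positions, put
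\[ \kappa(y)=\one(y_{ss'}=0\text{ for all }s>s')\prod_s\phi_s(y_{ss}). \]

Let $w$ assign to the positions of each summand its ends, bijectively. Use the positions with $2w(s)\geq d$ as a basis of $V_d$, and put $\Phi_w(y_+)=\prod_{d\geq\varepsilon}\kappa(y_d)$. This is a $*$-product with one factor for each position. Its class is invariant under the upper triangular subgroup of $\GL_m(\mathbb F)$.

If all positions are negative, $\Phi_w$ is supported on surjective maps. Such a $y_+$ is determined, up to equivalence, by the filtration of $\mathbb F^m$ by kernels. If all positions are positive, $\Phi_w$ is the Fourier transform of a measure on injective maps $x_+$, and these are determined by the filtration by images. In both cases $\Phi_w$ is a power of $Q$ times the uniform probability measure on the orbit of a coordinate filtration under the upper unitriangular group.

For one summand $i$, let $\Phi_i$ be the alternating sum over $w$ of these probability measures. It lies in the Steinberg representation of $\GL_{|E_i|}(\mathbb F)$, i.e.\ its image on every variety of partial flags is zero. Put
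\[ \Phi=\Phi_1*\cdots*\Phi_r=\sum_w\sgn(w)Q^{n_w}\Phi_w,\qquad n_w\in\mathbb Z. \]
Let $\Phi^{\mathrm{op}}$ be the analogous block lower triangular product. Let $N$ and $\bar N$ be the block upper and lower unipotent subgroups of $\GL_m(\mathbb F)$.

\begin{lemma} \label{lem swap}
The average $\Av_{\bar N}\Phi$ is equivalent to a scalar multiple of $\Phi^{\mathrm{op}}$.
\end{lemma}

\begin{proof}
Reverse the order of the summands by adjacent transpositions, exchanging each pair once. The corresponding averages compose to $\Av_{\bar N}$. So we may assume $r=2$, with $\mathbb F^m=V^1\oplus V^2$.

\smallskip\noindent
{\bf Case 1: Both summands are positive.}
As measures on filtrations, $\Phi=\Av_N(\Phi_1\oplus\Phi_2)$ and $\Phi^{\mathrm{op}}=\Av_{\bar N}(\Phi_1\oplus\Phi_2)$. An $\bar N$-invariant measure is determined by the distribution of the filtrations induced on $\mathbb F^m/V^2$ and on $V^2$.

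For a filtration in the support of $\Phi$, let $E'_1$ and $E'_2$ be the multisets of jumps of these induced filtrations. Then $E'_1+E'_2=E_1+E_2$. Also $E'_2\leq E_2$ term by term, since the intersection of a subspace with $V^2$ injects into its projection to $\mathbb F^m/V^1$.

The Steinberg representation does not occur in the functions on partial flags. So only those terms survive in which $E'_1$ and $E'_2$ have no repetitions. Since $E_1,E_2$ are intervals and $B_1\geq B_2$, every element of $E_2\setminus E_1$ is smaller than every element of $E_1\setminus E_2$. This forces $E'_2=E_2$. The Steinberg representation occurs once in the functions on full flags, so the claim follows from Schur's lemma.

\smallskip\noindent
{\bf Case 2: Both summands are negative.}
The proof is the same, with kernels for images and the order on the ends reversed.

\smallskip\noindent
{\bf Case 3: The first is positive and the second is negative.}
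Expand in the $\Phi_w$ and exchange one pair of positions at a time. The total scalar will not depend on $w$, because every end of the first summand passes every end of the second. So we may assume that there are two positions.

Suppose the positive position has the larger or the same end. In the variable $x$ its diagonal entries are $1$. The upper off-diagonal entries can be removed by base change in degrees $>\varepsilon$. So $\Phi$ is equivalent to the corresponding measure on diagonal $x_+$. The lower off-diagonal entries are removed by following the first basis vector down from the top degree. This leaves a uniformly random element of $\bar N$ in degree $\varepsilon$. So $\Phi^{\mathrm{op}}$ is equivalent to the $\bar N$-average of the same diagonal measure.

If the negative position has the larger end, argue in the variable $y$, where its diagonal entries are $1$. For $\Phi$, follow the second basis vector up from degree $\varepsilon$. For $\Phi^{\mathrm{op}}$, pull the second coordinate back from the top degree.
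\end{proof}

\begin{lemma} \label{lem glue}
The function $\Phi(y_+)\,\kappa(y_{-1})\,\Phi(y_-^T)$ has the same average as a scalar multiple of $f$. The middle factor is omitted if $\varepsilon=0$.
\end{lemma}

\begin{proof}
Consider first one summand, in the variable $x$ if it is positive and $y$ if it is negative. The middle map is invertible, so we have a measure on pairs of flags. Their relative position determines the multisegment $\mathfrak m_w$. The measure becomes zero when any one step of the first flag is forgotten. Hence its average is a multiple of $\sum\sgn(w)\delta_{\mathfrak m_w}$, and (H2) or (H3) applies.

In general, $\Phi(y_+)\kappa(y_{-1})\Phi^{\mathrm{op}}(y_-^T)$ is the $*$-product of these functions. So it has the average of a multiple of $f$. The first two factors are invariant under $N$ acting on $V_{-\varepsilon}$, and $N$ acts on $y_-^T$ through $\bar N$. Now apply Lemma \ref{lem swap}.
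\end{proof}

\subsection{A sum of squares}

Define $\Phi'$ for $V'$ in the same way. For $t_0:\mathcal W_0\to\mathcal W_1$, put
\[ h(t_0)=\sum_{t_1,t_2,\ldots}\Phi(t^2|_V)\,\Phi'(t^2|_{V'}). \]
By Lemma \ref{lem glue}, the sum
\[ \Sigma=\sum_{t_0,s_0}h(t_0)\,h(s_0)\,\kappa(t_0s_0^T) \]
is a scalar multiple of \eqref{eqn t sum}. It therefore suffices to show that $\Sigma\neq0$ for some $Q$.

The function $h$ is invariant under the two upper triangular groups. Their orbits are represented by the partial permutation matrices $\sigma$; let $|\sigma|$ be the rank. If $\kappa(t_0s_0^T)\neq0$, the rows of $t_0$ at negative positions are linearly independent, and likewise for $s_0$. These are the last rows. So only the {\it admissible} $\sigma$ contribute, namely those with no zero row at a negative position. Thus
\[ \Sigma=\sum_{\sigma,\tau\text{ admissible}}h(\sigma)h(\tau)C_{\sigma\tau}, \]
where $C_{\sigma\tau}$ is the sum of $\kappa(t_0s_0^T)$ over the two orbits.

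Fix a prime $\ell$. Let $Q=\ell^n$ vary, with $\mathbf e$ obtained from $\mathbb F_\ell$ by the trace. By the Grothendieck trace formula, an exponential sum over a variety is a sequence $n\mapsto\sum c_\beta\beta^n$, with $c_\beta\in\mathbb Z$ and $\beta\in\mathbb C^\times$. Such sequences form a ring, and $\beta^n\mapsto|\beta|^z$ defines a homomorphism from it to $\mathbb R[[z]]$. We pass to the images. The image $\hbar$ of $Q-1$ has order one.

\begin{proposition} \label{prop squares}
If $h(\sigma)\neq0$ in $\mathbb R[[\hbar]]$ for some admissible $\sigma$, then $\Sigma\neq0$.
\end{proposition}

\begin{proof}
The diagonal tori act by $(t_0,s_0)\mapsto(a't_0a^{-1},a'^{-1}s_0a)$ and preserve $\kappa(t_0s_0^T)$. Split $C_{\sigma\tau}$ according to which entries of $t_0$ and $s_0$ are non-zero. These entries form a bipartite graph. If a spanning forest has $\varrho$ edges, scaling those entries to $1$ shows that the part is divisible by $\hbar^\varrho$.

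The graph contains matchings of sizes $|\sigma|$ and $|\tau|$, so $2\varrho\geq|\sigma|+|\tau|$. Equality forces the graph to be a matching and $\sigma=\tau$. In that part, a row contributes $\hbar$ if it is negative, $-\hbar$ if it is positive and non-zero, and $1$ if it is zero. Let $m^-$ be the number of negative rows. Then
\[ C_{\sigma\sigma}=(-1)^{|\sigma|-m^-}\hbar^{|\sigma|}+O(\hbar^{|\sigma|+1}),\qquad 2\,\mathrm{ord}\,C_{\sigma\tau}>|\sigma|+|\tau|\quad(\sigma\neq\tau). \]

Let $v$ be the minimum of $2\,\mathrm{ord}\,h(\sigma)+|\sigma|$ over admissible $\sigma$. All $\sigma$ attaining it have $|\sigma|\equiv v \pmod 2$. So the coefficient of $\hbar^v$ in $\Sigma$ is $(-1)^{v-m^-}$ times the sum of the squares of the leading coefficients of these $h(\sigma)$.
\end{proof}

\subsection{The constant term of one half}

Expand $h(\sigma)$ as a sum over the assignments $w,w'$ of ends. Each term is invariant under the torus which scales, in all degrees, every pair of positions matched by $\sigma$ and every unmatched position. The points which are not fixed contribute a multiple of $\hbar$. Modulo $\hbar$, the term is therefore a product over the matched pairs and the unmatched positions.

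An unmatched positive position contributes $1$. An unmatched negative position lies in $V$, by admissibility. It has end $\geq1$ and contributes $0$.

Consider a matched pair, with ends $k\in\mathbb Z$ and $l\in\half+\mathbb Z$. Let $n=2\min(k,l)$. Let $\phi^{(d)}$ be the function $\phi_s$ of the position which lives in the degrees of the parity of $d$. With $t_0=1$, the contribution is
\[ \phi^{(n-1)}(0)^{|k-l|-1/2}\sum_{t_1,\ldots,t_n}\ \prod_{d=0}^{n-1}\phi^{(d)}(t_dt_{d+1}). \]
Sum over $t_n,t_{n-1},\ldots$ in turn. Each partial sum takes one value $g_0$ at zero and one value $g_1$ elsewhere, starting from $(1,1)$. Modulo $\hbar$, a negative step sends $(g_0,g_1)$ to $(0,g_1)$, and a positive step sends it to $(g_0,g_0-g_1)$.

Write $\eta_k$ for a positive position with end $k$ and $\zeta_k$ for a negative one. The contribution $G$, symmetric in its two arguments, is then
\begin{equation} \label{eqn G}
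\begin{gathered}
 G(\zeta_k,\zeta_l)=\one(|k-l|=\half),\qquad G(\eta_k,\zeta_l)=(-1)^{\lfloor k\rfloor}\,\one(l=k+\half),\\
 G(\eta_k,\eta_l)=\one(k<l)\quad\text{for }k\in\mathbb Z.
\end{gathered}
\end{equation}
In the first line, either of $k,l$ may be the integer.

\subsection{Proof of Theorem \ref{thm suff}}

For a summand $i$, let $\widetilde U_i$ be the $\mathbb Q$-vector space with basis $\eta_k$ or $\zeta_k$, $k\in E_i$. Let $U_i$ be the subspace with the following basis $e_k$, $k\in I_i$:
\[ e_k=\eta_k-\eta_{k-1}\quad(i\text{ positive}),\qquad e_k=(-1)^{\lfloor k\rfloor}\zeta_k\quad(i\text{ negative}). \]
Thus $U_i=\widetilde U_i$ for negative $i$, and $U_i$ is the hyperplane of coordinate sum zero for positive $i$. By \eqref{eqn G}, for both signs of $i$,
\[ G(e_k,\eta_l)=-(-1)^{2k}\,\one(k=l+\half),\qquad G(e_k,\zeta_l)=(-1)^{\lfloor k\rfloor}\,\one(|k-l|=\half). \]
Identify $U_i$ with the functions on $I_i$. A positive summand $j$ on the other side then tests the values on $K_j$. A negative one tests the differences of consecutive values on $K_j$.

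Consider the bilinear form $\sum_{i,j}X_{ij}G$ on $\bigoplus_i\widetilde U_i\times\bigoplus_j\widetilde U_j$, with generic $X_{ij}$. Complete the basis of each positive $U_i$ and $U_j$ by one vector. By partition relevance and Proposition \ref{prop linear}, the rows belonging to $\bigoplus U_i$ are independent, and so are the columns belonging to $\bigoplus U_j$.

Extend them to maximal independent sets of rows and of columns. The resulting square submatrix is invertible, as in the Mendelsohn--Dulmage theorem. In other words, the form is non-degenerate on $\bigoplus U_i^\sharp\times\bigoplus U_j^\sharp$, where each $U^\sharp$ is $U$ or $\widetilde U$.

The top exterior power of $\widetilde U_i$ is spanned by the alternating sum over $w$ of the tensor products of its basis vectors. For positive $i$, that of $U_i$ is obtained by applying the coordinate sum to the first tensor factor. This is the effect of leaving the first position unmatched. So the determinant of the form is a non-zero multiple of
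\[ \sum_\sigma\pm X^\sigma\,h(\sigma)|_{\hbar=0}. \]
Here $\sigma$ runs over the matchings which omit exactly the first positions of the summands with $U^\sharp\neq\widetilde U$, and $X^\sigma$ is the product of the $X_{ij}$ over the matched pairs. All these $\sigma$ are admissible, and one of them has $h(\sigma)\neq0$.

By Proposition \ref{prop squares}, the factor of $\chi(\pi_\psi,\pi_{\psi'})$ belonging to our line is non-zero. This holds for every line, and so $\Ext^*_{G_n}(\pi_\psi,\pi_{\psi'})\neq0$. \qed

\section{An exceptional pair} \label{s example}

\subsection{Two properties of $\chi$}

Transposing $t$ in \eqref{eqn t sum} shows that, for irreducible representations,
\begin{equation} \label{eqn symmetry}
 \chi(\pi,\pi')\doteq\chi(\pi^\vee,\pi'^\vee).
\end{equation}
Let $\chi_\gamma(\pi,\pi')$ be the graded Euler characteristic of the part of \eqref{eqn layer} with support $\gamma$. Then
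\begin{equation} \label{eqn layers chi}
 \chi(\pi,\pi')\doteq\sum_\gamma q^{s(\gamma)}\chi_\gamma(\pi,\pi').
\end{equation}
The exponent $s(\gamma)$ may be taken to be {\it local}. By this we mean that it is quadratic in the multiplicities of the letters of $\alpha,\alpha',\gamma$, and that only equal or adjacent letters are multiplied together.

To see this, sort the homomorphisms in Proposition \ref{prop euler} by their images:
\[ |\Hom(M,M')|=\sum_{M''}|\mathrm{Aut}\,M''|\cdot\#\{\text{quotients of }M\cong M''\}\cdot\#\{\text{submodules of }M'\cong M''\}. \]
In the dictionary of Section \ref{ss hall}, the three factors are the graded Euler form, the right derivative and the left derivative. Each identification holds up to a power of $q$ given by the Euler form of the quiver, which is local.

\subsection{Proof of Theorem \ref{thm example}}

For $\pi$, the sets $K$ are $[1,3]$ twice, both negative, and $\{2\}$, positive. For $\pi'$, the sets $I$ are $[1,3]$, $\{2\}$ and $\{2\}$. For $\mathcal P=\{\{1,3\},\{2\}\}$, the inequality \eqref{eqn main} reads $4\leq3$. So the pair is not partition relevant.

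Put $\omega=u(4,4)\times u(4,2)$ and $\pi'_{c,d}=\omega\times Z([c,d])$, for $c\in\{-2,-1\}$ and $d\in\{1,2\}$. These representations are irreducible by \cite{BLM13}, because $[c,d]$ meets every Langlands segment of $\omega$. We adjust the size of $\sigma$ as needed; this does not affect $\chi$. We claim that
\begin{equation} \label{eqn lower}
 \chi(\pi,\pi'_{c,2})\doteq(Q-1)\,\chi(\pi,\pi'_{c,1}).
\end{equation}

Consider a layer for $\pi'_{c,2}$ in which both derivatives are non-zero. Then $(m_1,m_2,m_3)\geq(1,3,1)$, and \eqref{eqn weights} forces equality. So the letters $\rho_1,\rho_2,\rho_3$ have multiplicities $(5,4,1)$ in $\gamma$, and $(n_1,n_2,n_3)=(0,1,1)$. For $\pi'_{c,1}$ we find in the same way the multiplicities $(5,3,1)$, and $(n_1,n_2,n_3)=(0,2,1)$.

Fix $\gamma$ of the first sort. Let $Y_\gamma$ be the part of the right derivative of $\nu^{1/2}\pi$ with that support. The representation $Z([c,1])\times\rho_2$ has the two factors $Z([c,2])$ and $\tau_c=L([1,2]+[0,0]+\cdots+[c,c])$.

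The left derivative of $\omega\times\tau_c$ with support $\gamma$ removes no letter $\rho_2$. So it is filtered by products of three ladder representations of kind $L$, with all beginnings $\leq1$. One of the three has the ends $1,2,3$. For $S=\{1,3\}$, the inequality \eqref{eqn part} would read $2\leq1$. By Proposition \ref{prop part}, these products have no Ext with $Y_\gamma$.

Let $X$ be the left derivative of $\pi'_{c,1}$ with support $\gamma-\rho_2$. We conclude that $\chi_\gamma(\pi,\pi'_{c,2})$ is the graded Euler characteristic of $\Ext^*(Y_\gamma,X\times\rho_2)$. Let $D_k$ be the operator on the graded Grothendieck group which removes a last letter $\rho_k$. By Frobenius reciprocity, this Euler characteristic is $\doteq(Q-1)$ times that of the pair $(D_2Y_\gamma,X)$.

Let $Y^\flat$ be the part of the derivative in which only the letters other than $\rho_2,\rho_3$ have been removed. Then $Y_\gamma\doteq D_3D_2Y^\flat$, and $D_3Y^\flat=0$ by (W2). The quantum Serre relation $D_2D_3D_2=D_3D_2^{(2)}+D_2^{(2)}D_3$ gives $D_2Y_\gamma\doteq Y_{\gamma-\rho_2}$. Hence
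\[ \chi_\gamma(\pi,\pi'_{c,2})\doteq(Q-1)\,\chi_{\gamma-\rho_2}(\pi,\pi'_{c,1}). \]
The sign here is independent of $\gamma$. The power of $q$, and the change in the exponent of \eqref{eqn layers chi}, depend on $\gamma$ only through the multiplicities of $\rho_1,\rho_2,\rho_3$. These are the same for all $\gamma$, and \eqref{eqn lower} follows.

Now apply \eqref{eqn lower}, then \eqref{eqn symmetry}, and then \eqref{eqn lower} again:
\[ \chi(\pi,\pi')\doteq(Q-1)\,\chi(\pi,\pi'_{-2,1})\doteq(Q-1)\,\chi(\pi,\pi'_{-1,2})\doteq(Q-1)^2\,\chi(\pi,\omega\times u(1,3)). \]

We check with Proposition \ref{prop linear} that the last pair is partition relevant. In one direction the sets $I$ are $[1,3]$, $\{2\}$ and $\{1\}$. The two negative summands of $\pi$ force the vectors $(f_i(k))_i$ to be equal for $k=1,2,3$, and the positive summand forces them to vanish. In the other direction there are two non-empty sets $I$, both equal to $[\frac32,\frac52]$. This interval lies in the sets $K$ of both positive summands of $\omega$.

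By Section \ref{s suff}, $\chi(\pi,\omega\times u(1,3))\neq0$. Therefore $\chi(\pi,\pi')\neq0$. \qed

\begin{example}
In Theorem \ref{thm example}, replace $u(1,5)$ by a second copy of $u(4,2)$, and adjust $\sigma$. The sets $I$ do not change, so \eqref{eqn main} still holds for partitions into intervals and still fails for $\{\{1,3\},\{2\}\}$. The condition in the other direction holds, as in the proof above. Now all summands of $\pi'$ are positive, and all Ext groups vanish by Corollary \ref{cor main}(1). So partitions into intervals do not suffice in general, and the answer for exceptional pairs depends on the signs in a way that \eqref{eqn main} does not record.
\end{example}

\end{document}
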